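\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\Cl}{\operatorname{Cliff}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Mercat's conjecture in odd genus]{Mercat's conjecture fails for the general curve of odd genus}
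\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic curve, stable vector bundle, Clifford index, Hurwitz space, Catalan number.}
\subjclass[2020]{Primary: 14H60; Secondary: 14H51, 05A15}

\begin{abstract}
We show that every smooth complex curve of odd genus $g\ge7$ carries a stable bundle which contributes to a higher rank Clifford index and has Clifford index less than $\frac{g-1}2$. Hence Mercat's conjecture is false for the general curve of each of these genera.
\end{abstract}
\maketitle

\section{Introduction}

Mercat's conjecture \cite{m} predicts that semistable bundles on a curve satisfy the same refinement of Clifford's theorem as line bundles. Many counter-examples have been found on special curves \cite{fo,fo2,ln,fl}, and Lange and Newstead \cite{ln} showed that in rank $2$ the failure can be as large as the known lower bound permits. However, the conjecture was first proposed for general curves (see \cite[Section 3]{n}). For these it is true in rank $2$, by a theorem of Bakker and Farkas \cite{bf} which answers \cite[Question 4.1]{ln}. To our knowledge, the only general curves for which it has been disproved are those of genus $7$, $9$ and $11$, where one can use bundles discovered by Mukai \cite{mu,afo,lmn}. In these genera the general curve lies on a K3 surface, which is no longer so for $g\ge12$. We show here that the conjecture nevertheless fails for the general curve of every odd genus $g\ge7$.

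\medskip
Let $C$ be a smooth projective complex curve of genus $g\ge4$, with canonical bundle $K$. Following \cite{cliff}, for a vector bundle $F$ of rank $n$ on $C$ we put
$$
\gamma(F):=\mu(F)-2\frac{h^0(F)}n+2 .
$$
We say that $F$ \emph{contributes} if it is semistable, $h^0(F)\ge2n$ and $\mu(F)\le g-1$. The minimum of $\gamma(F)$ over contributing bundles of rank $n$ is denoted by $\Cl_n(C)$. For $n=1$ this is the classical Clifford index $\Cl(C)$, which equals $\left[\frac{g-1}2\right]$ when $C$ is general. The main part of Mercat's conjecture is the following.

\medskip
\noindent{\bf Conjecture.} $\Cl_n(C)=\Cl(C)$ for all $n$.

\medskip
Write $\Cat_k=\frac1{k+1}\binom{2k}k$ for the $k$-th Catalan number. Our main result is

\medskip
\noindent{\bf Theorem \ref{thm1}.} \emph{Let $C$ be any smooth curve of genus $g=2k+1\ge7$. Then $C$ carries a contributing stable bundle $F$ of rank at most $\Cat_k$ with
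$$\gamma(F)<\frac{g-1}2 .$$}

\noindent It has the following consequence.

\medskip
\noindent{\bf Theorem \ref{thm2}.} \emph{Mercat's conjecture is false for every curve of odd genus $g\ge7$ and maximal Clifford index. In particular, it is false for the general curve, and for every Petri curve, of such a genus.}

\medskip
The bound $g\ge7$ cannot be lowered, since the conjecture holds when $\Cl(C)\le2$ (see \cite[Section 3]{n}). The theorems are new for $g\ge13$; for $g=7,9,11$ we quote the known examples. We obtain no result in even genus.

\medskip
No K3 surface appears in the proof. We present $C$ as a cover of $\PP^1$ of degree $g-1$, and we let the monodromy group act on a space of $\SL_2$-invariant tensors. This produces a bundle $E$ of rank $r=\Cat_k$ with a space $V$ of $2r$ sections and with
$$
\mu(E)=\frac g2+1+\frac3{2(g-2)} .
$$
For $g\ge7$ this slope is less than the gonality $\frac{g+3}2$ of the general curve, so $E$ would be a counter-example if it were semistable. We do not know whether it is. We prove instead that fewer than $\frac r{2k-1}$ independent sections in $V$ vanish at two general points, and that the conjecture would force at least this many to do so. The first of these statements is obtained by degenerating the cover to a union of lines and then letting the nodes collide, in an order which depends on the outcome of the earlier collisions. This reduces it to a count of pairs of Dyck paths.

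\medskip
Several ingredients come from earlier work. The bundles on $\PP^1$ attached to a cover and a representation of the symmetric group were studied by Castryck, Vermeulen and Zhao \cite{cvz}. Degeneration to nodal covers is a standard tool for such bundles (see for instance \cite{bp}), and our collisions are modelled on the use of cuspidal rational curves by Eisenbud and Harris \cite{eh}. The final count relies on a theorem of Gessel and Xin \cite{gx}.

\medskip
Section \ref{poly} contains the linear algebra needed for the degeneration. The bundle $E$ is constructed and studied in section \ref{cover}, and the theorems are proved in section \ref{main}. Section \ref{oq} lists some remaining problems.

\section{Some spaces of polynomials}\label{poly}

Let $U=\CC^2$ be the standard representation of $\SL_2$, and let $S_n\subset U^{\otimes n}$ be the space of symmetric tensors, with $S_n=0$ for $n<0$. We write
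$$\Inv(n_1,\dots,n_m):=(S_{n_1}\otimes\dots\otimes S_{n_m})^{\SL_2}.$$
This space is zero if one of the $n_i$ exceeds the sum of the others. The determinant $U\otimes U\ra\CC$ induces a surjective contraction $U\otimes S_n\ra S_{n-1}$ with kernel $S_{n+1}$. In a longer tensor product, the contraction of the factors labelled $i$ and $j$ is denoted by $c_{ij}$. Subscripts on $U$ are labels for copies of $U$.

A \emph{block} is a pair $(n,Z)$, where $n\ge0$ is an integer and $Z$ is an effective divisor on $\PP^1$. Given a list $\bB$ of blocks $(n_1,Z_1),\dots,(n_m,Z_m)$ with $\sum n_i$ odd, put
$$
I:=(U_0\otimes S_{n_1}\otimes\dots\otimes S_{n_m})^{\SL_2},\qquad D:=\frac12\Big(1+\sum n_i\Big),
$$
and define
$$
N(\bB):=\{s\in I\otimes H^0(\PP^1,\cO(D))\mid c_{0i}s\mbox{ vanishes on }Z_i\mbox{ for all }i\}.
$$
We think of $s$ as an $I$-valued polynomial of degree at most $D$ in a coordinate $t$. Two types of block will be used:
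\begin{itemize}
\item type $[n]$, where $Z=(n+1)z$ for a point $z$;
\item type $\bl e$, where $n=1$ and $Z$ consists of $e$ distinct points.
\end{itemize}
A block $[0]$ has no effect. For a list of types $\bB$, let $\nu(\bB)$ be the dimension of $N(\bB)$ when all the points are in general position. By semicontinuity, every specialisation of the points gives a space of dimension at least $\nu(\bB)$. In particular,
\begin{equation}\label{eq21}
\nu(\bl2,\bB)\le\nu([1],\bB).
\end{equation}

\begin{lem}\label{merge}
Let $\bB$ be a list of types.
\begin{itemize}
\item[(i)] $\nu([n],[1],\bB)\le\nu([n+1],\bB)+\nu([n-1],\bB)$ for $n\ge0$, the last term being omitted if $n=0$.
\item[(ii)] $\nu(\bl3,\bl1,\bB)\le\nu([2],\bB)+\nu([0],\bB)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume $n\ge1$. Place the block $[n]$ at $0$, the block $[1]$ at a small real number $z>0$, and the points of $\bB$ in general position. From $S_n\otimes U=S_{n+1}\oplus S_{n-1}$ we get
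$$
U_0\otimes S_n\otimes U=(S_{n+2}\oplus S_n)\oplus(S_n\oplus S_{n-2}),
$$
where the two brackets are $U_0\otimes S_{n+1}$ and $U_0\otimes S_{n-1}$. Write $s=(s^+,s',s'',s^-)$ accordingly. Both $s'$ and $s''$ take values in the same vector space.

The contractions of $U_0$ with $S_n$ and with $U$ are both non-zero on $U_0\otimes S_{n+1}$. Their common kernel consists of the fully symmetric tensors, so it is $S_{n+2}$. Hence there are constants $\beta\ne\beta'$ such that the conditions imposed by the two blocks are
$$
s^-=O(t^{n+1}),\qquad s'+\beta s''=O(t^{n+1}),\qquad s'+\beta's''=O((t-z)^2).
$$
Now change variables by $s''=z^{n+1/2}\tilde s''$ and $s^-=z^{n+1/2}\tilde s^-$. This rescales the summand $S_{n-1}$ of $S_n\otimes U$, so it does not affect the conditions imposed by $\bB$. Writing $s'+\beta s''=t^{n+1}u(t)$ and $y=(\beta'-\beta)\tilde s''$, the last condition becomes
\begin{equation}\label{eq22}
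z^{1/2}u(z)+y(z)=0,\qquad (n+1)u(z)+z\,\frac{du}{dt}(z)+z^{1/2}\frac{dy}{dt}(z)=0 .
\end{equation}
Let $z$ tend to $0$ along a sequence for which the spaces of solutions $(s^+,s',\tilde s'',\tilde s^-)$ converge in a Grassmannian. The limit has dimension at least $\nu([n],[1],\bB)$. For an element of the limit we have $s'=t^{n+1}u$, and \eqref{eq22} gives $y(0)=u(0)=0$. Thus
$$
s'=O(t^{n+2}),\qquad\tilde s''=O(t),\qquad\tilde s^-=O(t^{n+1}).
$$
This says that $(s^+,s')\in N([n+1],\bB)$ and $t^{-1}(\tilde s'',\tilde s^-)\in N([n-1],\bB)$.

(ii) Specialise the three points of $\bl3$ to $0$, place $\bl1$ at $z$, and make the same change of variables with $n=1$. The conditions are now $s'+\beta s''=t^3u(t)$ and $z^{3/2}u(z)+y(z)=0$. In the limit we again have $s'=O(t^3)$ and $\tilde s''=O(t)$.
\end{proof}

In what follows, $[1]^j$ stands for $j$ blocks of type $[1]$.

\begin{prop}\label{van}
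For $k\ge2$ we have $\nu(\bl3,\bl3,\bl1,\bl1,[1]^{2k-3})=0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{merge}(ii) twice and then Lemma \ref{merge}(i) repeatedly. It remains to show that $\nu([n_1],[n_2])=0$ when $n_1>n_2$. Here $I=0$ unless $n_1=n_2+1$, in which case $D=n_1$. Then $c_{01}s$ has a zero of order $D+1$, so it vanishes identically. Hence $s$ takes values in $\Inv(n_1+1,n_2)=0$.
\end{proof}

The second space that we need is not always zero. We first treat the case of three blocks of type $[n]$. Put
$$\nu_3(n_1,n_2,n_3):=\nu([n_1],[n_2],[n_3],\bl4,\bl0).$$

\begin{prop}\label{triple}
Suppose that $n_1+n_2+n_3$ is odd.
\begin{itemize}
\item[(i)] If each $n_i$ is less than the sum of the other two, then $\nu_3(n_1,n_2,n_3)=0$.
\item[(ii)] If $M\ge1$, then $\nu_3(M+1,M,0)\le1$.
\end{itemize}
\end{prop}

\begin{proof}
Here $D=\frac12(n_1+n_2+n_3+3)$. The block $\bl4$ has label $4$. Let $z_i$ be the point of the block $[n_i]$, and let $A_i\subset I$ be the kernel of $c_{0i}$. Throughout, $\{i,j,l\}=\{1,2,3\}$.

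(i) Let $H$ be the space of polynomials of degree at most $D$, and let $H_i\subset H$ consist of those vanishing to order at least $n_i+1$ at $z_i$. Since $D\le n_i+n_j+1$, we have
\begin{equation}\label{eq23}
H_i\cap H_j=0 .
\end{equation}
Regard a solution $s$ as a linear map $I^*\ra H$. It sends $A_i^\perp$ into $H_i$.

We claim that the image of $s$ lies in
$$H_0:=(H_1+H_2)\cap(H_1+H_3)\cap(H_2+H_3).$$
If $n_l=n_i+n_j-1$, then $H_i+H_j=H$ by \eqref{eq23} and a count of dimensions. Otherwise $n_l\le n_i+n_j-3$, so that
$$A_i\cap A_j=\Inv(n_i+n_j+1,n_l,1,1)=0$$
and $I^*=A_i^\perp+A_j^\perp$. In both cases the image lies in $H_i+H_j$, which proves the claim.

Next we show that $\dim H_0\le4$. Let $Y$ be the space of triples $(p_1,p_2,p_3)$ with $p_i\in H_i$ and $p_1+p_2+p_3=0$. If $\dim Y\ge3$, there is a non-zero triple for which $p_1$ vanishes to order at least $n_1+3$ at $z_1$. By \eqref{eq23}, $p_1$ and $p_2$ are linearly independent. Their Wronskian is then a non-zero polynomial of degree at most $2D-2$ with at least $(n_1+2)+n_2+n_3=2D-1$ zeros, which is absurd. So $\dim Y\le2$. Now write an element of $H_0$ as $p_1+p_2$ with $p_i\in H_i$. Then $p_1\in H_2+H_3$ and $p_2\in H_1+H_3$, so $p_1$ and $p_2$ lie in the first and second projections of $Y$. Hence $\dim H_0\le4$.

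The four points of $\bl4$ are general, so no non-zero element of $H_0$ vanishes at all of them. It follows that $c_{04}s=0$ identically. Thus $s$ takes values in
$$I':=\ker c_{04}=\Inv(2,n_1,n_2,n_3,1).$$
Put $A_i':=A_i\cap I'=\Inv(n_i+2,n_j,n_l,1)$. We identify $I'^*$ with the space of invariant forms in vectors $\ell_0,\ell_1,\ell_2,\ell_3,\ell$ of multidegree $(2,n_1,n_2,n_3,1)$. Restriction to $A'_i$ is then the substitution $\ell_0=\ell_i$.

Let $G\in A_i'^*$. Setting $\ell_j=\ell_i$ in $G$ gives an invariant of multidegree $(n_i+n_j+2,n_l,1)$, and this is zero because $n_i+n_j>n_l$. So $G$ is divisible by $\det(\ell_i,\ell_j)$, and likewise by $\det(\ell_i,\ell_l)$. The form
$$
G\cdot\frac{\det(\ell_0,\ell_j)\det(\ell_0,\ell_l)}{\det(\ell_i,\ell_j)\det(\ell_i,\ell_l)}\in I'^*
$$
restricts to $G$ on $A_i'$ and to zero on $A_j'$ and $A_l'$. Therefore $I'^*$ is spanned by functionals which vanish on at least two of the three subspaces $A'_i$. Each such functional is sent by $s$ into one of the intersections \eqref{eq23}. So $s=0$.

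(ii) Take $z_1=0$ and $z_2=\infty$, and write $s=\sum s_at^a$. Here $D=M+2$. The conditions say that $s_a\in A_1$ for $a\le M+1$ and $s_a\in A_2$ for $a\ge2$. Since $A_1\cap A_2=\Inv(2M+2,1,1)=0$, we have $s=s_0+s_1t+s_Dt^D$. Vanishing at four general points now forces $c_{04}s_a=0$ for all $a$. Hence $s_0$ and $s_1$ lie in $\Inv(M+3,M,1)=0$, while $s_D$ lies in $\Inv(M+2,M+1,1)$, which has dimension $1$.
\end{proof}

We now choose the order of the collisions so that case (ii) occurs rarely.

\begin{prop}\label{count}
For $k\ge5$ we have
$$\nu(\bl4,\bl0,[1]^{2k-1})<\frac{\Cat_k}{2k-1}.$$
\end{prop}

\begin{proof}
Adjoin three blocks $[0]$, and absorb the blocks $[1]$ into them one at a time by Lemma \ref{merge}(i). In each term, and at each step, use a block $[n]$ for which $n$ is the smallest of the three. This gives a branching process on unordered triples. It starts at $(0,0,0)$, and at each step a smallest entry changes by $\pm1$, staying non-negative. The required dimension is at most the sum of $\nu_3$ over the end points of all branches of length $2k-1$.

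Every triple which occurs has the form $(M,M,x)$ or $(M+1,M,x)$ with $0\le x\le M$. At the end the sum of the entries is odd and $M\ge1$. So Proposition \ref{triple}(i) applies unless the triple is $(M+1,M,0)$. It is therefore enough to bound the number $b_k$ of branches of length $2k-1$ which end at a triple of this form.

Let $w$ be a variable, and define
$$q_0=0,\qquad q_1=1,\qquad q_{m+1}=w^{-1}q_m-q_{m-1}.$$
By induction,
\begin{equation}\label{eq24}
q_{m}^2-q_{m-1}q_{m+1}=1,\qquad q_m^2+q_{m+1}^2=1+w^{-1}q_mq_{m+1}.
\end{equation}
Consider walks on $\{0,\dots,M\}$ with steps $\pm1$, each step having weight $w$. By Cramer's rule, the walks from $M$ to $M$, and also those from $0$ to $0$, have generating function $q_{M+1}/(wq_{M+2})$. Those from $M$ to $0$ have generating function $1/(wq_{M+2})$. In particular, the first passages from $M$ to $M+1$ have generating function $q_{M+1}/q_{M+2}$.

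Between its first visits to $(M,M,M)$ and to $(M+1,M+1,M+1)$, a branch makes three such first passages. A branch ending at $(M+1,M,0)$ first reaches $(M,M,M)$, then makes one first passage, and finally walks from $M$ to $0$ within $\{0,\dots,M\}$. Putting $x_m:=1/(q_mq_{m+1})$, we obtain
$$
\sum_{k\ge1}b_kw^{2k}=w\sum_{M\ge0}\frac1{q_{M+1}^3}\cdot\frac{q_{M+1}}{q_{M+2}}\cdot\frac1{wq_{M+2}}=\sum_{m\ge1}x_m^2 .
$$

By \eqref{eq24},
$$\frac{x_m}w=\frac{q_m}{wq_{m+1}}-\frac{q_{m-1}}{wq_m},$$
which is the generating function for Dyck paths of height exactly $m-1$. The main theorem of \cite{gx} states that, for $n\ge1$, the number of ordered pairs of Dyck paths of total length $2n$ whose heights differ by at most $1$ is $\frac{6\,(2n)!}{n!\,(n+2)!}$. With $n=k-1$ this reads
\begin{equation}\label{eq25}
[w^{2k}]\Big(\sum x_m^2+2\sum x_mx_{m+1}\Big)=\frac{3\Cat_k}{2k-1}\qquad(k\ge2).
\end{equation}
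On the other hand, $q_{m+1}=w(q_m+q_{m+2})$ gives
$$x_mx_{m+1}=\frac w{q_{m+1}^3q_{m+2}}+\frac w{q_mq_{m+1}^3}.$$
Summing over $m\ge1$ and using \eqref{eq24}, we find
$$
\sum x_mx_{m+1}=w\sum(q_m^2+q_{m+1}^2)x_m^3-w^2=\sum x_m^2+w\sum x_m^3-w^2 .
$$
Substituting this in \eqref{eq25} yields
$$
b_k=\frac{\Cat_k}{2k-1}-\frac23\,[w^{2k}]\Big(w\sum x_m^3\Big)\qquad(k\ge2).
$$
All the $x_m$ have non-negative coefficients, and $wx_2^3=w^{10}/(1-w^2)^3$. So the subtracted term is positive for $k\ge5$.
\end{proof}

\section{Some bundles on a branched cover}\label{cover}

In this section $k\ge5$, $g=2k+1$ and $r=\Cat_k$. Let $\pi:C\ra\PP^1$ be a simply branched cover of degree $2k$, with $C$ of genus $g$, and put $L:=\pi^*\cO(1)$. There are $8k$ branch points.

These covers form an irreducible Hurwitz space \cite{fu}, which dominates $\cM_g$ because $2k\ge\frac g2+1$ \cite[Chapter XXI]{acg}. On a general curve, $W^1_{g-1}$ is irreducible and its general member is a base point free pencil \cite[Chapter V]{acgh}. Moreover $L\mapsto K\otimes L^{-1}$ is an involution of $W^1_{g-1}$. So, for general $\pi$, the curve $C$ is general and
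\begin{equation}\label{eq31}
L\mbox{ and }K\otimes L^{-1}\mbox{ are both generated, with }h^0=2 .
\end{equation}

Let $\tau:T\ra\PP^1$ be the Galois closure of $\pi$. Its group $\fS$ is the symmetric group on $\{0,\dots,2k-1\}$. If $\fS'$ is the stabiliser of $0$, the quotient by $\fS'$ is a map $\tau':T\ra C$. Consider the representations
\begin{eqnarray*}
R&:=&(U_0\otimes U_1\otimes\dots\otimes U_{2k-1}\otimes U_a\otimes U_b)^{\SL_2},\\
R'&:=&(U_1\otimes\dots\otimes U_{2k-1}\otimes U)^{\SL_2}
\end{eqnarray*}
of $\fS$ and $\fS'$, which act by permuting the numbered factors. They have dimensions $\Cat_{k+1}$ and $r$. We define bundles on $\PP^1$ and on $C$ by
$$
W:=(\tau_*\cO_T\otimes R)^{\fS}\otimes\cO(k+1),\qquad E:=(\tau'_*\cO_T\otimes R')^{\fS'}\otimes L^{k+1}.
$$
The contractions $c_{0a},c_{0b}:R\ra R'$ are $\fS'$-equivariant, so they induce homomorphisms
$$e_a,e_b:\pi^*W\ra E .$$
Suppose that $t$ is not a branch point. A point of $T$ over $t$ numbers the fibre $\pi^{-1}(t)=\{p_0,\dots,p_{2k-1}\}$ and identifies $W_t$ with $R$. The map $e_a:W_t\ra E_{p_i}$ is then the contraction $c_{ia}$.

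We put $V:=H^0(\PP^1,W)$.

\begin{lem}\label{num}
We have $\chi(W)=2r$, and $E$ has rank $r$ and degree
$$\deg E=\frac{2k(k+1)}{2k-1}\,r=(k+2)r-(k-2)\frac r{2k-1}.$$
\end{lem}

\begin{proof}
Near a branch point with local coordinate $x$, the bundle $(\tau_*\cO_T\otimes R)^\fS$ has the form $(R^+\otimes\cO)\oplus(R^-\otimes\cO\sqrt x)$, where $R^\pm$ are the eigenspaces of the inertia transposition. So each branch point contributes $-\frac12\dim R^-$ to its degree. The $(-1)$-eigenspace of a transposition of two factors on $(U^{\otimes2j})^{\SL_2}$ has dimension $\Cat_{j-1}$. Using $(j+1)\Cat_j=(4j-2)\Cat_{j-1}$, we get
$$\chi(W)=(k+2)\Cat_{k+1}-4k\Cat_k=2r .$$
The cover $\tau'$ is branched at the $8k(2k-2)$ points which lie over branch points of $\pi$ and are not ramification points. The inertia group at each of them is generated by a transposition. Hence
$$\deg E=2k(k+1)\Cat_k-4k(2k-2)\Cat_{k-1}=4k\Cat_{k-1},$$
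which is the stated value.
\end{proof}

\begin{prop}\label{two}
Suppose that $\pi$ and $y,y'\in C$ are general.
\begin{itemize}
\item[(i)] The map $V\ra E_y\oplus E_{y'}$, $s\mapsto(e_a(s)(y),e_b(s)(y'))$, is an isomorphism. In particular, $\dim V=2r$, $H^1(W)=0$ and $e_a(V)$ generically generates $E$.
\item[(ii)] The kernel of the map $V\ra E_y\oplus E_{y'}$, $s\mapsto(e_a(s)(y),e_a(s)(y'))$, has dimension less than $\frac r{2k-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Each kernel is the space of sections of an elementary modification of $W$. Its dimension is therefore upper semicontinuous on the irreducible space of triples $(\pi,y,y')$, with $y$ and $y'$ in distinct unramified fibres. So it is enough to bound each kernel for one triple.

Choose general points $t_1,\dots,t_{4k},t',t''\in\CC$, and small disjoint discs around $t_1,\dots,t_{4k}$ which avoid $t'$ and $t''$. Choose also a surjection
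$$j:\{1,\dots,4k\}\ra\{1,\dots,2k-1\}.$$
For small $\varepsilon\ne0$, define a cover $\pi_\varepsilon$ as follows. Outside the discs it is trivial, with sheets $0,\dots,2k-1$. Over the disc around $t_e$, the sheets $0$ and $j(e)$ are joined to form the double cover $x^2=(t-t_e)^2-\varepsilon$, and the other sheets stay separate. This cover is connected and simply branched, with $8k$ branch points. Let $y,y'$ be the points of sheet $0$ over $t',t''$.

For this cover, $W(-k-1)$ is obtained by gluing $R\otimes\cO$ outside the discs to
$$(R^+\otimes\cO)\oplus(R^-\otimes\cO\,x)$$
on each disc. Here $R^\pm$ are the eigenspaces of the transposition $(0\ j(e))$, and near the boundary of the disc $x$ is the branch of the square root which is close to $t-t_e$. These gluing data are holomorphic at $\varepsilon=0$. There they define the subsheaf of $R\otimes\cO$ on which $c_{0j(e)}$ vanishes at $t_e$ for each $e$. So the two kernels specialise to spaces $N(\bB)$ as in section \ref{poly}, with $I=R$ and $D=k+1$. The factor $U_i$ gives a block of type $\bl{\#j^{-1}(i)}$. The factors $U_a,U_b$ give blocks $\bl1,\bl1$ in case (i) and $\bl2,\bl0$ in case (ii).

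For (i), let the fibres of $j$ have sizes $3,3,2,\dots,2$. By \eqref{eq21} and Proposition \ref{van}, the map is injective for small $\varepsilon$. Since $\dim V\ge\chi(W)=2r$, it is an isomorphism and $H^1(W)=0$.

For (ii), let the fibres of $j$ have sizes $4,2,\dots,2$. By \eqref{eq21}, the kernel has dimension at most $\nu(\bl4,\bl0,[1]^{2k-1})$ for small $\varepsilon$. Now apply Proposition \ref{count}.
\end{proof}

We also need some rough bounds for subbundles and quotients of $E$. Give $R$ the Hermitian product induced from $U=\CC^2$. For $0\le i\le2k-1$, let $P_i:=\frac12(1-(i\ a))$, where $(i\ a)$ interchanges the factors $U_i$ and $U_a$. This is an orthogonal projection of rank $r$ with the same kernel as $c_{ia}$.

\begin{lem}\label{frame}
\begin{itemize}
\item[(i)] For any subspace $X\subset R$, we have $\sum_i\dim P_i(X)\ge\frac k2\dim X$.
\item[(ii)] If $X_i\subset P_i(R)$ are subspaces of dimension $n$ for $0\le i\le2k-1$, then $\dim\sum_iX_i\ge\frac{8k}{2k+3}\,n$.
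\end{itemize}
\end{lem}

\begin{proof}
(i) Put $P_b:=\frac12(1-(b\ a))$. By Schur--Weyl duality, $R$ is irreducible under the permutations of the $2k+1$ factors other than $U_a$. So $P_b+\sum P_i$ is a scalar. Taking traces, this scalar is $(2k+1)\Cat_k/\Cat_{k+1}=\frac{k+2}2$. Hence $\sum P_i\ge\frac k2$. If $Q$ is the orthogonal projection onto $X$, then $\dim P_i(X)\ge\tr(QP_i)$, and the result follows on summing over $i$.

(ii) A calculation in $U^{\otimes3}$ gives $P_iP_jP_i=\frac14P_i$ for $i\ne j$. Let $Q_i$ be the orthogonal projection onto $X_i$, and let $Q=\sum Q_i$. Then $\tr(Q_iQ_j)\le\tr(Q_iP_j)=\frac n4$ for $i\ne j$. By the Cauchy--Schwarz inequality,
$$
\rk Q\ge\frac{(\tr Q)^2}{\tr(Q^2)}\ge\frac{4k^2n^2}{2kn+2k(2k-1)n/4}=\frac{8k}{2k+3}\,n .\qedhere
$$
\end{proof}

\begin{prop}\label{rough}
Suppose that $\pi$ is general.
\begin{itemize}
\item[(i)] For every subbundle $F\subset E$, the space $\{s\in V\mid e_a(s)\in H^0(F)\}$ has dimension at most $5\rk F$. In particular, $e_a:V\ra H^0(E)$ is injective.
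\item[(ii)] Every non-zero quotient bundle $F$ of $E$ has $\mu(F)\ge\frac{8k}{2k+3}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Call this space $V_F$. Take $y,y'$ as in Proposition \ref{two}, and put $t=\pi(y')$. Let $X$ be the image of $V_F$ in $W_t=R$. Each $c_{ia}$ maps $X$ into a fibre of $F$, so Lemma \ref{frame}(i) gives $\dim X\le4\rk F$. If $s\in V_F$ vanishes at $t$, then $e_b(s)(y')=0$. By Proposition \ref{two}(i), such an $s$ is determined by $e_a(s)(y)\in F_y$. So the kernel of $V_F\ra X$ has dimension at most $\rk F$.

(ii) Put $n=\rk F$, and consider the map $W\ra\pi_*F$ induced by $e_a$. Over an unbranched point, its kernel is the orthogonal complement of a sum of $n$-dimensional subspaces $X_i\subset P_i(R)$. By Lemma \ref{frame}(ii), the map has rank at least $\frac{8k}{2k+3}n$. Since $H^1(W)=0$, all the summands of $W$ have degree at least $-1$. So the image lies in the sum of the summands of $\pi_*F$ of degree at least $-1$. Counting these summands gives
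\begin{equation}\label{eq32}
h^0(F\otimes L)-h^0(F)\ge\frac{8k}{2k+3}\,n .
\end{equation}
By \eqref{eq31}, the bundle $\cO_C$ does not satisfy \eqref{eq32}, so it is not a quotient of $E$. As $F$ is generically generated, it follows that $\Hom(F,\cO_C)=0$.

Put $L':=K\otimes L^{-1}$. By \eqref{eq31}, we can choose a reduced divisor $Z\in|L'|$ such that $F$ is generated at every point of $Z$. Fix $p\in Z$, and suppose that $\psi:F\ra L'$ vanishes at $p$. Since $h^0(L'(-p))=1$, the image under $\psi$ of every section of $F$ vanishes on $Z$. So $\psi$ factors through $L'(-Z)\cong\cO_C$, and hence $\psi=0$. This shows that
$$h^0(F^*\otimes L')\le n\le h^0(F).$$
Finally, since $\deg L=g-1$, the Riemann--Roch theorem gives
$$\deg F=h^0(F\otimes L)-h^0(F^*\otimes L')\ge h^0(F\otimes L)-h^0(F),$$
and the result follows from \eqref{eq32}.
\end{proof}

\section{Proof of theorems}\label{main}

We first record what the conjecture would say about bundles of rank at most $r$. By the \emph{slopes} of a bundle we mean the slopes of its Harder--Narasimhan factors.

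\begin{lem}\label{hyp}
Let $C$ have genus $2k+1$, and suppose that $\Cl_n(C)\ge k\ge2$ for all $n\le r$. Let $F$ be a non-zero bundle of rank at most $r$.
\begin{itemize}
\item[(i)] If all the slopes of $F$ are less than $k+2$, then $h^0(F)<2\rk F$.
\item[(ii)] If all the slopes of $F$ lie in $[k+2,3k-2]$, then
$$\deg F\ge(k-2)\rk F+2h^0(F).$$
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $F$ is semistable. If (i) were false, $F$ would contribute and have $\gamma(F)\le\mu(F)-2<k$. The inequality in (ii) says that $\gamma(F)\ge k$. Since $\gamma(F)=\gamma(K\otimes F^*)$, we may assume that $k+2\le\mu(F)\le2k$. Then either $F$ contributes, or $h^0(F)<2\rk F$ and $\gamma(F)>\mu(F)-2\ge k$.
\end{proof}

\begin{prop}\label{general}
Let $C$ be a general curve of genus $2k+1$, with $k\ge6$. Then $\Cl_n(C)<k$ for some $n\le\Cat_k$.
\end{prop}

\begin{proof}
Suppose not, so that Lemma \ref{hyp} applies with $r=\Cat_k$. Take $\pi$, $E$ and $V$ as in section \ref{cover}, with $\pi$ general. By Proposition \ref{rough}(i), we may regard $V$ as a subspace of $H^0(E)$, by means of $e_a$.

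Let $E_+\subset E$ be the part of the Harder--Narasimhan filtration with slopes at least $k+2$. Put
$$E_-:=E/E_+,\qquad V_+:=V\cap H^0(E_+),\qquad V_-:=V/V_+\subset H^0(E_-).$$
Since $\mu(E)<k+2$, we have $E_-\ne0$. Write $r_\pm:=\rk E_\pm$, $v_\pm:=\dim V_\pm$ and
$$\Delta:=v_+-2r_+=2r_--v_- .$$
At least $\Delta$ independent sections in $V_+$ vanish at any two given points. So Proposition \ref{two}(ii) gives
\begin{equation}\label{eq41}
\Delta<\frac r{2k-1}.
\end{equation}
We shall contradict this by estimating the degrees of $E_+$ and $E_-$.

\medskip
Let $F\subset E_+$ be the part of the filtration with slopes greater than $3k-2$. By Proposition \ref{rough}(i), we have $v_+\le5\rk F+h^0(E_+/F)$. Also
$$\deg F\ge(3k-2)\rk F\ge(k-2)\rk F+10\rk F .$$
Applying Lemma \ref{hyp}(ii) to $E_+/F$ and adding, we obtain
\begin{equation}\label{eq42}
\deg E_+\ge(k-2)r_++2v_+ .
\end{equation}

\medskip
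The space $V_-$ generically generates $E_-$. Let $M$ be the kernel of $V_-\otimes\cO_C\ra E_-$. It has rank
$$m:=v_--r_-=r_--\Delta,$$
and $m<r_-\le r$ by Lemma \ref{hyp}(i). Moreover $\deg E_-\ge-\deg M$. We claim that
\begin{equation}\label{eq43}
\deg E_-\ge(k-2)m+2v_- .
\end{equation}
For a subbundle $N\subset M$, let $V_N\subset V_-$ be the smallest subspace with $N\subset V_N\otimes\cO_C$. Then $V_N^*$ embeds in $H^0(N^*)$.

We first show that all the slopes of $M$ are at most $-(k+2)$. Otherwise $M$ has a non-zero semistable subbundle $N$ with $\mu(N^*)<k+2$, and Lemma \ref{hyp}(i) gives $\dim V_N<2\rk N$. The subsheaf of $E_-$ generated by $V_N$ then has rank at most
$$\dim V_N-\rk N<\frac12\dim V_N .$$
Its slopes are all less than $k+2$, so this contradicts Lemma \ref{hyp}(i).

Now let $M'\subset M$ be the part of the Harder--Narasimhan filtration with slopes at least $-(3k-2)$. Put $m':=\rk M'$ and $v':=\dim V_{M'}$. Lemma \ref{hyp}(ii), applied to $M'^*$, gives
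\begin{equation}\label{eq44}
-\deg M'\ge(k-2)m'+2v' .
\end{equation}
Put $m'':=m-m'$, $v'':=v_--v'$ and $d'':=\deg E_-+\deg M'$. Then
\begin{equation}\label{eq45}
d''\ge-\deg(M/M')\ge(3k-2)m''\ge0 .
\end{equation}
Let $E'\subset E_-$ be the saturation of the subsheaf generated by $V_{M'}$. The map $(V_{M'}\otimes\cO_C)/M'\ra E'$ is generically surjective. Its kernel is a subsheaf of $M/M'$, so it has degree at most $0$. Hence $\deg E'\ge-\deg M'$ and $\rk E'\le v'-m'$. The quotient bundle $E_-/E'$ of $E$ therefore has degree at most $d''$ and rank at least $v''-m''$. Since $\frac{8k}{2k+3}\ge\frac{16}5$ for $k\ge6$, Proposition \ref{rough}(ii) gives
\begin{equation}\label{eq46}
d''\ge\frac{16}5(v''-m'') .
\end{equation}
For $k\ge6$ we also have $\frac{2k-2}{3k-2}\ge\frac58$. So \eqref{eq45} and \eqref{eq46} yield
$$
d''=\frac k{3k-2}\,d''+\frac{2k-2}{3k-2}\,d''\ge km''+2(v''-m'')=(k-2)m''+2v'' .
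$$
Adding \eqref{eq44} proves \eqref{eq43}.

\medskip
Finally, \eqref{eq42} and \eqref{eq43} give
$$\deg E\ge(k-2)(r-\Delta)+4r=(k+2)r-(k-2)\Delta .$$
Comparing this with Lemma \ref{num}, we get $\Delta\ge\frac r{2k-1}$, which contradicts \eqref{eq41}.
\end{proof}

\begin{theorem}\label{thm1}
Let $C$ be any smooth curve of genus $g=2k+1\ge7$. Then $C$ carries a contributing stable bundle $F$ of rank at most $\Cat_k$ with
$$\gamma(F)<\frac{g-1}2 .$$
\end{theorem}

\begin{proof}
We first find a contributing semistable bundle with these properties on the general curve. For $g\ge13$, this is Proposition \ref{general}. For $g=9$ and $g=11$, the general curve has $\Cl_3(C)<\Cl(C)$ by \cite{lmn}. For $g=7$, the normal bundle $N$ of the general canonical curve is stable \cite{afo}. Then $N^*\otimes K^2$ is stable of rank $5$ and degree $24$, and the quadrics containing $C$ provide $10$ independent sections \cite{mu}. So this bundle contributes and has $\gamma\le\frac{14}5<3$.

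Now fix $n$, $d$ and $h$. The curves which carry a semistable bundle of rank $n$ and degree $d$ with $h^0\ge h$ form a closed subset of $\cM_g$. This follows from the properness of the relative moduli space of semistable bundles \cite{si} and the semicontinuity of $h^0$. Only finitely many triples $(n,d,h)$ are relevant here, and the union of the corresponding closed subsets is dense. So this union is the whole of $\cM_g$.

Finally, a semistable bundle has a stable Jordan--H\"older factor with the same slope and with at least as large a value of $h^0/\rk$. This factor is the required bundle.
\end{proof}

\begin{theorem}\label{thm2}
Mercat's conjecture is false for every curve of odd genus $g\ge7$ and maximal Clifford index. In particular, it is false for the general curve, and for every Petri curve, of such a genus.
\end{theorem}

\begin{proof}
These curves have $\Cl(C)=\frac{g-1}2$, so Theorem \ref{thm1} gives $\Cl_n(C)<\Cl(C)$ for some $n$.
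\end{proof}

\begin{rem}
The construction of $E$ makes sense also for $k=3$. Lemma \ref{num} then gives rank $5$, degree $24$ and $\chi(W)=10$, which are the invariants of Mukai's bundle in genus $7$. So $E$ may be regarded as an analogue of that bundle in arbitrary odd genus.
\end{rem}

\section{Open Questions}\label{oq}

Our proof is by contradiction, and it does not identify the bundle $F$ of Theorem \ref{thm1}. The obvious candidate is $E$ itself.

\begin{ques}
Is $E$ semistable for a general cover $\pi$ when $g$ is large?
\end{ques}

A positive answer would give $\Cl_r(C)\le\frac{g-2}2+\frac3{2(g-2)}$ for $r=\Cat_k$.

The parity of $g$ is essential to the argument. In odd genus there is a gap of $\frac12$ between $\frac g2+1$ and the gonality of the general curve, and $\mu(E)$ falls into this gap. In even genus the gonality is exactly $\frac g2+1$.

\begin{ques}
Does Mercat's conjecture hold in every rank for the very general curve of even genus?
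\end{ques}

For the general curve of odd genus, the least rank in which the conjecture fails lies between $3$ and $\Cat_k$, by \cite{bf} and Theorem \ref{thm1}. We have no useful estimate for the size of the failure.

\begin{ques}
How does this least rank grow with $g$? Is $\Cl(C)-\inf_n\Cl_n(C)$ bounded, independently of $g$, for very general curves?
\end{ques}

\end{document}
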